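\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\title{The sharp well-posedness region for the Schr\"odinger--KdV system on the half-line}
\author{Claude}
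\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(s,k)$ for which the Schr\"odinger--KdV system on the right half-line is locally well-posed in $H^s\times H^k$, with boundary data in $H^{(2s+1)/4}\times H^{(k+1)/3}$ and a smooth solution map. Apart from the half-integers at which a compatibility condition first appears, they fill the closed polygon $\max(-\frac34,\frac32s-\frac{13}4)\le k\le\min(4s,s+2)$, cut by $s\ge0$ when the cubic term is present. This extends the range of Compaan, Shin and Tzirakis and includes all the edges. The edge $k=\frac32s-\frac{13}4$ is caused by the boundary. It makes the region bounded, unlike the one for the real line, and beyond it generic solutions lose regularity at once.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Schr\"odinger--KdV system on the positive half-line,
\begin{equation}\label{SKdV}
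\begin{cases}
i\p_tu+\p_x^2u=\alpha uv+\beta|u|^2u,\\
\p_tv+\p_x^3v+v\p_xv=\gamma\p_x(|u|^2),\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\\
u(0,t)=f(t),\quad v(0,t)=g(t),
\end{cases}\qquad x>0,\ t>0,
\end{equation}
with $u$ complex, $v$ real and $\alpha,\beta,\gamma\in\R$. It describes a short wave $u$ interacting with a long wave $v$, for instance on a water surface or in a plasma, and $\beta=0$ is known as the resonant case; see \cite{CL,Wu} for the physical literature. The functions $f,g$ represent a source at the end of the medium. Kato smoothing dictates their regularity, so the data $(u_0,f,v_0,g)$ are taken in
\[
\cH^{s,k}=H^s(\R^+)\times H^{a}(\R^+)\times H^k(\R^+)\times H^{c}(\R^+),\qquad a=\frac{2s+1}4,\quad c=\frac{k+1}3 .
\]

On the real line, Corcho and Linares \cite{CL} and Wu \cite{Wu} solved the system in Bourgain spaces. Wu's range is $k>-\frac34$, $s-2<k<\min(4s,s+1)$, with $s\ge0$ if $\beta\ne0$. Correia, Linares and Silva \cite{CLS} and Ban, Chen and Zhang \cite{BCZ1,BCZ2} widened this strip by normal forms. The latter authors include the endpoints and obtain
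\begin{equation}\label{line}
\max(-\tfrac34,s-3)\le k\le\min(4s,s+2),
\end{equation}
which is the optimal range for smooth dependence on the data.

On the half-line, Cavalcante and Corcho \cite{CC,CC1} used the boundary forcing operators of Colliander--Kenig \cite{CK} and Holmer \cite{Hol}, and Himonas and Yan \cite{HY} used the unified transform of Fokas. The largest range known to us is that of Compaan, Shin and Tzirakis \cite{CST}. With the Laplace--Fourier method of \cite{BSZ,ET}, they recovered Wu's region under the restrictions $s<\frac52$, $k<\frac72$ and $s,k\ne\frac12$. For the KdV equation alone, the endpoint $k=-\frac34$ on the half-line was recently reached by Cavalcante \cite{Cav}.

We find the exact range for \eqref{SKdV}, and it is not \eqref{line}. The reason can be seen by restricting the first equation to $x=0$:
\[
\p_x^2u(0,t)=-if'+\alpha fg+\beta|f|^2f .
\]
For an $H^s$ solution one expects the left side to lie in $H^{a-1}$, while $fg$ is only in $H^c$. This suggests the condition $a-1\le c$, that is, $k\ge\frac32s-\frac{13}4$. With the notion of solution of Section \ref{sec:notion}, our results are as follows.

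\begin{definition}
The pair $(s,k)$ is admissible if
\[
\max\Big(-\frac34,\ \frac32s-\frac{13}4\Big)\le k\le\min(4s,\ s+2),\qquad s\notin2\N+\frac12,\quad k\notin3\N+\frac12,
\]
and, when $\beta\ne0$, also $s\ge0$.
\end{definition}

The inequalities define the quadrilateral with vertices $(-\frac3{16},-\frac34)$, $(\frac53,-\frac34)$, $(\frac{21}2,\frac{25}2)$ and $(\frac23,\frac83)$.

\begin{thm}\label{thm:LWP}
If $(s,k)$ is admissible, then \eqref{SKdV} is locally well-posed in $\cH^{s,k}$ in the sense of Definition \ref{def:LWP}. In particular, compatible data give a unique solution in $C([0,T];H^s(\R^+)\times H^k(\R^+))$ within the class of that definition, $T$ depends only on the norm of the data, and the solution map is analytic. For small data one can take $T=1$.
\end{thm}

Let $\cD=C_c^\infty(\R^+)^4$. Such data satisfy every compatibility condition.

\begin{thm}\label{thm:sharp}
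Let $\alpha\gamma\ne0$, $0<T\le1$, and suppose that $(s,k)\in\R^2$ is not admissible. Give $\cD$ the norm of $\cH^{s,k}$. Then no $C^3$ map from a neighborhood of $0$ in $\cD$ to $C([0,T];H^s(\R^+)\times H^k(\R^+))$ sends data to solutions of \eqref{SKdV}.
\end{thm}

Across three of the edges, more than smooth dependence is lost.

\begin{thm}\label{thm:loss}
Let $\alpha\gamma\ne0$ and let $(s,k)$ be admissible.
\begin{itemize}
\item[(i)] Suppose $k=\frac32s-\frac{13}4$ and $s'>s$. For a residual set of small data in the closure of $\cD$ in $\cH^{s',k}$, we have $\sup_{0\le t\le T}\|u(t)\|_{H^{s'}(\R^+)}=\infty$ for every $T\in(0,1]$.
\item[(ii)] Suppose $k=\min(4s,s+2)$ and $k'>k$. The same holds for $\cH^{s,k'}$ and $\|v(t)\|_{H^{k'}(\R^+)}$.
\end{itemize}
\end{thm}

Theorem \ref{thm:LWP} contains the range of \cite{CST}. Theorem \ref{thm:sharp} shows that the agreement with Wu's region found there ends at $s=\frac52$. On the diagonal $s=k$, for example, smooth well-posedness fails for all $s\ge\frac{13}2$. Our results do not exclude a merely continuous solution map for $k<-\frac34$ or $s<0$, nor well-posedness on the exceptional lines in a finer topology on the data.

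The proof uses no normal forms. It rests on three points.

First, the usual KdV bilinear estimate fails at $k=-\frac34$ \cite{NTT}. Guo \cite{Guo} and Kishimoto \cite{Kis} repaired it with $\ell^1$ Besov spaces. We use instead a weighted $L^2$ space whose modulation exponent is below $\frac12$ near the characteristic curve. It therefore also contains the resonant waves produced on the edge $k=4s$. Modifying the weight in this way goes back to \cite{CK,BT}.

Second, each unknown is given a separate regularity near the characteristic curve of the other equation. Away from its own curve, its traces are estimated by one-dimensional product laws.

Third, on the edges $k=s+2$ and $k=\frac32s-\frac{13}4$ one coupling term gains no power of $T$. The system is then triangular, which is enough for a contraction. Our Airy boundary operator is, up to a damping factor, the one in \cite{Cav}, and we use the same construction for the Schr\"odinger equation.

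Section \ref{sec:spaces} introduces the function spaces, and Section \ref{sec:notion} the notion of a solution. The linear and nonlinear estimates are collected in Section \ref{sec:apriori}. Theorem \ref{thm:LWP} is proved in Section \ref{sec:main}, and Theorems \ref{thm:sharp} and \ref{thm:loss} in Section \ref{sec:ill}. Section \ref{sec:proofs} proves the nonlinear estimates, and the Appendix proves two elementary lemmas.

\section{Notation \& Function spaces}\label{sec:spaces}

\subsection{Notation}
We write $\lb\xi\rb=(1+\xi^2)^{1/2}$, and $(\xi,\tau)$ is dual to $(x,t)$. Fix an even $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. The letters $L,M,N$ denote numbers $\ge1$, which are dyadic when summed over. The operator $P_{\le N}$ has symbol $\eta(\xi/N)$, and $P_N=P_{\le N}-P_{\le N/2}$, $P_1=P_{\le1}$. The operators $R_{\le N}$, $R_N$ are the same in $\tau$. For $\Omega\subset\R^2$, $P_\Omega$ has symbol $1_\Omega$.

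For the Schr\"odinger equation put $m=2$ and $\sigma=\tau+\xi^2$. For the Airy equation put $m=3$ and $\sigma=\tau-\xi^3$. Subscripts $S$ and $A$ distinguish the two when necessary. Let $\Pi$ have symbol $\eta(20\sigma/\lb\xi\rb^m)$. On its support $\lb\tau\rb\sim\lb\xi\rb^m$, while $|\sigma|\sim|\tau|+\lb\xi\rb^m$ on the support of the symbol of $1-\Pi$. We fix
\[
\epsilon=10^{-4},\qquad b=\tfrac12-\epsilon,\qquad b_0=\tfrac12-\tfrac1{50},\qquad\theta=\tfrac1{100}.
\]
For $0<T\le1$, $\varphi_T$ denotes one of the functions $\eta(t/T)e^{jt}$, $j=0,1,2$.

Until Section \ref{sec:ill}, $(s,k)$ is admissible. Checking the vertices gives
\begin{equation}\label{poly}
s\ge-\tfrac3{16},\quad s-k\le\tfrac{29}{12},\quad k-\tfrac32s\le\tfrac53,\quad k-2s\le\tfrac43,\quad k-3s\le\tfrac23 .
\end{equation}
Also $a,c\in[\frac1{12},\frac{11}2]\setminus(\N+\frac12)$ and $a-1\le c\le a+\frac23$. Put
\[
\delta_1=\min(\theta,\,c+1-a),\qquad\delta_2=\min\big(\theta,\,\tfrac13(s+2-k)\big).
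\]
These numbers are nonnegative. They are not both zero, because the vertex $(\frac{21}2,\frac{25}2)$ is not admissible.

\subsection{Function spaces}
The space $H^r(\R^+)$ carries the restriction norm. For $r\ge0$, the closure of $C_c^\infty(\R^+)$ in it consists of the functions whose derivatives of order $<r-\frac12$ vanish at $0$. If $r\notin\N+\frac12$, extension by zero is bounded on this closure \cite[Ch.~1, \S11]{LM}.

The Bourgain norms are $\|u\|_{X^{s,b}}=\|\lb\xi\rb^s\lb\sigma_S\rb^b\wh u\|_{L^2}$ and $\|v\|_{\wt X^{k,b}}=\|\lb\xi\rb^k\lb\sigma_A\rb^b\wh v\|_{L^2}$. For traces we use
\[
\|z\|_{\cE^r}^2=\sum_NN^{2r}\|P_Nz\|^2_{C_b(\R_t;L^2_x)},\qquad
\|z\|_{\cT^r}^2=\sum_NN^{2r}\|R_Nz\|^2_{C_b(\R_x;L^2_t)} .
\]
Thus $\cE^r\subset C_b(\R_t;H^r_x)$ and $\cT^r\subset C_b(\R_x;H^r_t)$. These norms are bounded by $\|\lb\xi\rb^r\wh z\|_{L^2_\xi L^1_\tau}$ and $\|\lb\tau\rb^r\wh z\|_{L^2_\tau L^1_\xi}$ respectively. If $z\in\cT^r$ and $j<r-\frac12$, then $\p_t^jz$ is continuous on $\R^2$, and we call $\p_t^jz(\cdot,0)$ the \emph{jet} of order $j$. We say that $z$ is \emph{flat} if all these jets vanish.

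For $L,\lambda\ge1$ define
\begin{gather*}
w(\xi,L)=\min\Big\{(L/|\xi|)^{3/8},\ \lb\xi\rb^{-3/4}\big(L^{\frac12-\epsilon}+\lb\xi\rb^{-3\epsilon}L^{\frac12+\epsilon}\big)\Big\},\\
\|v\|_{Z^k_\lambda}=\big\|\lb\xi\rb^{k+\frac34}\,w(\xi,\lambda+|\sigma_A|)\,\wh v\big\|_{L^2},\qquad Z^k=Z^k_1 .
\end{gather*}
The weight $w$ is nondecreasing in $L$, and $L^{-1/2-\epsilon}w$ is nonincreasing. Moreover
\begin{equation}\label{w}
L^b\big\lb L\lb\xi\rb^{-3}\big\rb^{-1/8}\lesssim\lb\xi\rb^{3/4}w\lesssim L^{1-b},\qquad L^{3/8}\lesssim\lb\xi\rb^{3/4}w,\qquad w\sim\lb\xi\rb^{3/4}\ \text{ if }L\sim\lb\xi\rb^3 .
\end{equation}
Let
\[
\Omega_S=\{|\xi|\ge100,\ |\tau|\le2\xi^2\},\qquad\Omega_A=\{|\tau|\ge\tfrac12|\xi|^3\},\qquad\Omega_A'=\{|\tau|\ge10^{-5}|\xi|^3\}.
\]
We solve for $(u,v)$ in $\cX\times\cY$, defined in two cases.

\emph{Case I: $k\le s+\frac34$.}
\[
\|u\|_\cX=\|u\|_{X^{s,b}\cap\cE^s\cap\cT^a},\qquad
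\|v\|_\cY=\|v\|_{Z^k\cap\cE^k\cap\cT^c}+\|P_{\Omega_S}v\|_{L^2_tH_x^{s-5/12}} .
\]

\emph{Case II: $k>s+\frac34$.} Here $s>\frac14$ and $k>1$.
\[
\|u\|_\cX=\|u\|_{X^{s,b}\cap\cE^s\cap\cT^a}+\|P_{\Omega_A'}u\|_{X^{s,3/4}},\qquad
\|v\|_\cY=\|v\|_{Z^{s+3/4}\cap\cE^k\cap\cT^c}+\|P_{\Omega_A}v\|_{Z^k}.
\]
Flatness in $\cX$ and $\cY$ refers to $\cT^a$ and $\cT^c$. The next two lemmas are proved in the Appendix.

\begin{lem}\label{lem:product}
Let $r_1+r_2>0$, $r\le\min(r_1,r_2)$ and $r<r_1+r_2-\frac12$. Then
\[
\Big\|N^r\sum_{N_1,N_2}\|P_N(P_{N_1}z_1\,P_{N_2}z_2)\|_{L^\infty_tL^2_x}\Big\|_{\ell^2_N}\lesssim\|z_1\|_{\cE^{r_1}}\|z_2\|_{\cE^{r_2}} .
\]
In particular $\cE^{r_1}\cdot\cE^{r_2}\subset\cE^r$ and, exchanging $x$ and $t$, $\cT^{r_1}\cdot\cT^{r_2}\subset\cT^r$.
\end{lem}

\begin{lem}\label{lem:cutoff}
\begin{itemize}
\item[(a)] If $-\frac12<b'\le b''<\frac12$, then $\|\varphi_Tz\|_{X^{r,b'}}\lesssim T^{b''-b'}\|z\|_{X^{r,b''}}$, and likewise for $\wt X$.
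\item[(b)] $\|\varphi_Tz\|_{Z^r_{1/T}}+\|\eta(t/2T)z\|_{Z^r_{1/T}}\lesssim T^{-\epsilon}\|z\|_{Z^r}$.
\item[(c)] Let $r\in\{a,c\}$ and $0\le\delta\le\theta$. If $z\in\cT^r$ is flat, or if $T=1$, then $\|\varphi_Tz\|_{\cT^{r-\delta}}\lesssim T^\delta\|z\|_{\cT^r}$.
\end{itemize}
\end{lem}

\section{Notion of a solution}\label{sec:notion}
Let $\cX_*\times\cY_*$ be the space for the lowest admissible pair, which is $(-\frac3{16},-\frac34)$ if $\beta=0$ and $(0,-\frac34)$ otherwise. It contains every $\cX\times\cY$. Its elements lie in $C_b(\R_x;L^2_t)$, and $\cX_*\subset C_b(\R_x;L^4_t)$ if $\beta\ne0$. Hence $uv$, $|u|^2$, $v^2$ and $\beta|u|^2u$ are locally integrable functions. Write $Q_T=\R^+\times(0,T)$.

Define $\phi_j,\psi_j$ by $\phi_0=u_0$, $\psi_0=v_0$ and
\[
\phi_{j+1}=i\phi_j''-i\big[\p_t^j(\alpha uv+\beta|u|^2u)\big],\qquad
\psi_{j+1}=-\psi_j'''+\p_x\big[\p_t^j(\gamma|u|^2-\tfrac12v^2)\big].
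\]
The brackets mean that we expand by the Leibniz rule and replace $\p_t^lu,\p_t^lv$ by $\phi_l,\psi_l$. The data are \emph{compatible} if
\begin{equation}\label{compat}
f^{(j)}(0)=\phi_j(0)\ \text{ for }2j+\tfrac12<s,\qquad g^{(j)}(0)=\psi_j(0)\ \text{ for }3j+\tfrac12<k .
\end{equation}
We show in Section \ref{sec:contraction} that the functions in \eqref{compat} are well defined and continuous on $[0,\infty)$. For $s<\frac52$ and $k<\frac72$ these are the conditions of \cite{CST}.

\begin{definition}\label{def:LWP}
A solution on $[0,T]$ is the restriction to $Q_T$ of $e^tU$, with $U\in\cX_*\times\cY_*$, which satisfies the equations \eqref{SKdV} as distributions and has the prescribed traces. The problem is locally well-posed in $\cH^{s,k}$ if, for every ball of $\cH^{s,k}$, there are $T>0$ and a real analytic map $\bd\mapsto U$ from the ball to $\cX\times\cY$ such that, for compatible $\bd$, $e^tU$ restricts to the only solution on $[0,T]$ with data $\bd$.
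\end{definition}

The factor $e^t$ is only a convenience. It turns \eqref{SKdV} into the following system for $U=(u,v)$:
\begin{equation}\label{damped}
\begin{aligned}
(\p_t+1-i\p_x^2)u&=F(U):=-i(\alpha e^tuv+\beta e^{2t}|u|^2u),\\
(\p_t+1+\p_x^3)v&=\p_xG(U),\qquad G(U):=e^t(\gamma|u|^2-\tfrac12v^2).
\end{aligned}
\end{equation}
The operators on the left have inverses $K_S,K_A$ with symbol $(1+i\sigma)^{-1}$. Put
\[
E_S\phi=\eta(t)e^{-t}e^{it\p_x^2}\phi,\qquad E_A\phi=\eta(t)e^{-t}e^{-t\p_x^3}\phi,\qquad DH=KH-E\big[(KH)|_{t=0}\big].
\]
Then $DH$ solves the linear equation with forcing $H$ for $|t|\le1$ and vanishes at $t=0$. Let
\[
\cN_T(U)=\big(D_S[\eta(t/T)F(U)],\ D_A[\eta(t/T)\p_xG(U)]\big).
\]

For the boundary operators let $\nu=(1+i\tau)^{1/m}$, with the principal branch. Put $\mu=e^{-i\pi/4}\nu$ if $m=2$, and $\mu=\nu$ if $m=3$. Define
\[
\wh{Bh}(\xi,\tau)=\wh\Theta(\xi,\tau)\wh h(\tau),\qquad\wh\Theta(\xi,\tau)=\frac{q(\xi/\nu)}{\mu+i\xi},\qquad q(z)=\frac{Cz^{50}}{(1-iz)^{100}},
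\]
where $C$ is fixed by $q(i\mu/\nu)=1$. Let $\Theta(x,\tau)$ be the inverse transform in $\xi$. By residues, $\Theta=e^{-\mu x}$ for $x\ge0$, and $\Theta$ is a fixed polynomial in $\nu x$ times $e^{\nu x}$ for $x\le0$. So $Bh$ solves the homogeneous linear equation in $x>0$, with trace $h$. Also $\Theta$ is bounded, continuous in $x$, and holomorphic in $\operatorname{Im}\tau<0$. By the Paley--Wiener theorem, $Bh$ vanishes for $t<0$ whenever $h$ does. The operators $K_A,E_A,B_A$ preserve real functions.

For $h\in H^r(\R^+)$, with $r=a$ or $r=c$, let $p_h$ be its Taylor polynomial at $0$, with the terms of order $<r-\frac12$. Set
\[
\cB h=B\big(1_{t>0}(h-\eta p_h)\big).
\]
Then $\cB h$ vanishes for $t<0$, and its trace at $x=0$ is $h-p_h$ for $0<t<1$. We let $\cB$ act on pairs componentwise.

\section{A priori estimates}\label{sec:apriori}

\subsection{Linear estimates}
For the Airy component we use the auxiliary norms
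\begin{align*}
\|z\|_{V^r}&=\|z\|_{Z^r}+\|z\|_{\cE^r}+\|\Pi z\|_{\cT^{(r+1)/3}},\\
\|z\|_{\wt V^r}&=\|z\|_{Z^r}+\|\lb\xi\rb^r\wh z\|_{L^2_\xi L^1_\tau}+\|\lb\xi\rb^{r+1}\wh{\Pi z}\|_{L^2_\tau L^1_\xi},\\
[z]&=\|P_{\Omega_A}z\|_{Z^k}+\|\Pi z\|_{\cE^k}+\|\Pi z\|_{\cT^c}.
\end{align*}
We have $\|z\|_{V^r}\lesssim\|z\|_{\wt V^r}$. For $\lb\xi\rb\sim N$ the kernel of $\Pi$ in $t$ is $O(N^3\lb N^3t\rb^{-2})$. Hence $\Pi$ is bounded on $\cE^k$, and $[z]\lesssim\|z\|_{V^k}$.

\begin{lem}\label{lem:off}
For $0\le\delta\le1$,
\begin{gather*}
\|(1-\Pi)K_SH\|_{\cT^a}\lesssim\|H\|_{\cT^{a-1}},\qquad\|(1-\Pi)K_A\p_xH\|_{\cT^c}\lesssim\|H\|_{\cT^{c-2/3}},\\
\|(1-\Pi)K_A\p_x(\varphi_TH)\|_{\cE^k}\lesssim T^\delta\|H\|_{\cE^{k-2+3\delta}} .
\end{gather*}
\end{lem}
\begin{proof}
For $\lb\tau\rb\sim N^m$, the $j$th $\xi$-derivative of either symbol in the first line is $O((N+|\xi|)^{-2-j})$. The kernel in $x$ is therefore $O(N^{-1}\lb Nx\rb^{-2})$, uniformly in such $\tau$. This bound has $L^1$ norm $O(N^{-2})$, and Plancherel's theorem in $t$ gives the first line.

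For $\lb\xi\rb\sim N$, the kernel of $(1-\Pi)K_A$ in $t$ is bounded, since those of $K_A$ and $\Pi$ are bounded and integrable respectively. Two integrations by parts in $\tau$ show that it is also $O((N^3t)^{-2})$. The integral of $\lb N^3t\rb^{-2}$ over an interval of length $4T$ is $O(\min(T,N^{-3}))$. The last estimate follows.
\end{proof}

\begin{lem}\label{lem:free}
Let $b_1=b$ in Case I and $b_1=\frac14$ in Case II. Then
\begin{gather*}
\|E_S\phi\|_\cX\lesssim\|\phi\|_{H^s},\qquad\|E_A\phi\|_\cY\lesssim\|\phi\|_{H^k},\\
\|K_SH\|_\cX\lesssim\|H\|_{X^{s,-b_1}}+\|H\|_{\cT^{a-1}},\qquad\|K_AH\|_{\wt V^r}\lesssim\|H\|_{\wt X^{r,-b}} .
\end{gather*}
\end{lem}
\begin{proof}
The operator $K$ gains one power of $\lb\sigma\rb$, and $\wh{E\phi}$ decays rapidly in $\sigma$. With \eqref{w}, this bounds all the weighted $L^2$ norms. The $L^2_\xi L^1_\tau$ and $L^2_\tau L^1_\xi$ norms are then bounded by Cauchy--Schwarz and
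\begin{equation}\label{CS}
\sup_\xi\int\lb\sigma\rb^{-1-2\epsilon}d\tau+\sup_\tau\int\lb\xi\rb^{m-1}\lb\sigma\rb^{-1-2\epsilon}d\xi<\infty .
\end{equation}
For $E\phi$ we use $\lb\tau\rb\lesssim\lb\xi\rb^m\lb\sigma\rb$, and for $\Pi KH$ we use $\lb\tau\rb\sim\lb\xi\rb^m$. The $\cT^a$ norm of $(1-\Pi)K_SH$ is given by Lemma \ref{lem:off}.
\end{proof}

\begin{lem}\label{lem:bdry}
$\|B_Sh\|_\cX\lesssim\|h\|_{H^a(\R)}$ and $\|B_Ah\|_\cY\lesssim\|h\|_{H^c(\R)}$. Hence $\cB$ maps $H^a(\R^+)\times H^c(\R^+)$ boundedly into the flat elements of $\cX\times\cY$.
\end{lem}
\begin{proof}
The $\cT$ bounds hold because $\Theta$ is bounded and continuous in $x$. Let $\Delta=\min(|\xi/\nu|,|\nu/\xi|)$, so that $|q(\xi/\nu)|\lesssim\Delta^{50}$. Note that $\pi=(1+i\sigma)/(\mu+i\xi)$ is a homogeneous polynomial of degree $m-1$ in $(\mu,\xi)$.

For $m=2$ this gives $|\wh\Theta|\lesssim(|\xi|+|\nu|)\lb\sigma\rb^{-1}\Delta^{50}$. By \eqref{CS},
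\[
\int\lb\xi\rb^{2s}\lb\sigma\rb^{2b}|\wh\Theta|^2\Delta^{-6}d\xi\lesssim|\nu|^{2s+1}\int|\xi|\lb\sigma\rb^{-1-2\epsilon}d\xi\lesssim\lb\tau\rb^{2a}.
\]
For $m=3$ we have $|\wh\Theta|\lesssim|\nu|^{-1}\Delta^{50}$ and $w\lesssim(|\xi|+|\nu|)^{9/8}|\xi|^{-3/8}$. Thus
\[
\int\lb\xi\rb^{2k+3/2}w^2|\wh\Theta|^2\Delta^{-6}d\xi\lesssim|\nu|^{2k+2}=\lb\tau\rb^{2c}.
\]
These give the $X^{s,b}$ and $Z^k$ bounds, with a factor $\Delta^{-3}$ to spare. That factor pays for the additional norms. For $m=2$ we have $\lb\sigma\rb^{3/4-b}\lesssim|\nu|\lesssim\Delta^{-3}$ on $\Omega_A'$. For $m=3$ we have $|\xi|\lesssim\Delta^{-3}$ on $\Omega_S$, and $s-\frac5{12}\le k+2$.

For the $\cE$ bounds, let $\wh h$ be supported in $|\nu|\sim M$, and write $Bh=KH$ with $\wh H=\pi q\wh h$. The kernel in $x$ of $P_N\pi q$ is $O(M^{m-1}\Delta_0^{48}N\lb Nx\rb^{-2})$, where $\Delta_0=\min(N/M,M/N)$. So $\|P_NH\|_{L^1_xL^2_t}\lesssim M^{m-1}\Delta_0^{48}\|h\|_{L^2}$. By Kato smoothing \cite{KPV}, a free wave of frequency $N\ge2$ and unit $L^2$ data has $L^\infty_xL^2_t$ norm $O(N^{-(m-1)/2})$. Duality gives
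\[
\|KP_NH\|_{C_b(\R_t;L^2_x)}\lesssim N^{-(m-1)/2}\|P_NH\|_{L^1_xL^2_t}.
\]
For $N=1$ the same bound follows from Bernstein's inequality and the factor $e^{-t}$. Schur's test in $M,N$ finishes the proof.
\end{proof}

The next lemma is used where the forcing does not lie in $\wt X^{k,-b}$. Fix $M_0=2^{20}$.

\begin{lem}\label{lem:res}
Let $\chi\in C_c^\infty(\{|\xi|>1\})$, $M\ge M_0/4$ and $H\in L^2(\R^2)$. Suppose that
\begin{equation}\label{hyp}
\|H\,e^{-t\p_x^3}\phi\|_{L^1(\R^2)}\le\Lambda\|\phi\|_{L^2}\qquad\text{whenever }\operatorname{supp}\wh\phi\subset\{|\xi|\ge0.9M\}.
\end{equation}
Then $\|K_A\p_x\chi(D_x/M)H\|_{V^r}\lesssim M^{r+1}\Lambda$. Condition \eqref{hyp} always holds with $\Lambda=\|H\|_{L^1_tL^2_x}$.
\end{lem}
\begin{proof}
Absorbing $\p_x/M$ into $\chi$, we must show that $z=K_A\chi(D_x/M)H$ satisfies
\[
\|z\|_{Z^0}+\|z\|_{L^\infty_tL^2_x}+M\|\Pi z\|_{L^\infty_xL^2_t}\lesssim\Lambda .
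\]
Continuity in $t$ and $x$ is automatic, as $H\in L^2$. The second term is bounded by \eqref{hyp} and duality.

A function $\zeta$ with Fourier support in $|\xi|\ge0.9M$, $|\sigma|\lesssim L$ is a superposition of modulated free waves. Hence
\begin{equation}\label{hypL}
\|H\zeta\|_{L^1}\lesssim\Lambda L^{1/2}\|\zeta\|_{L^2}.
\end{equation}
By duality, the part of $z$ with $\lb\sigma\rb\sim L$ has $L^2$ norm $O(\Lambda L^{-1/2})$. For $|\xi|\sim M$,
\[
\sum_LM^{3/4}w(\xi,L)L^{-1/2}\lesssim\sum_{L\le M^3}\big(L^{-\epsilon}+(L/M^3)^\epsilon\big)+\sum_{L>M^3}(L/M^3)^{-1/8}\lesssim1 .
\]
This bounds the first term.

For the third, we may take $x=0$. We have $\lb\Pi z(0,\cdot),h\rb=\lb H,\zeta\rb$ with $\wh\zeta=\varpi\,\wh h(\tau)/(1-i\sigma)$, where $\varpi$ is the conjugate of the symbol of $\Pi\chi(D_x/M)$. The kernel of $\varpi$ is bounded in $L^1(\R^2)$. Write $\tau=y^3$. On the support of $\varpi$ we have $0.9M\le|y|\lesssim M$, so we may assume this on the support of $\wh h$. On the support of $\varpi$ we also have $\sigma=3y^2(y-\xi)+O(\sigma^2/M^3)$, and therefore
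\[
\frac1{1-i\sigma}=\frac1{3y^2\,(M^{-2}+i(\xi-y))}+O\big(\lb\sigma\rb^{-2}+M^{-3}\big).
\]
The main term, multiplied by $\wh h(\tau)$, is the Fourier transform of $1_{x>0}e^{-x/M^2}e^{-t\p_x^3}\phi$, where $\wh\phi(y)=\wh h(y^3)$. Here $\|\phi\|_{L^2}\sim M^{-1}\|h\|_{L^2}$. The multiplier $\varpi$ averages translates of this function, so by \eqref{hyp} it contributes $O(\Lambda M^{-1}\|h\|_{L^2})$. For fixed $\tau$, the set $\lb\sigma\rb\sim L$ in the support of $\varpi$ has measure $O(L/M^2)$. By \eqref{hypL} the error contributes at most
\[
\Lambda\|h\|_{L^2}\sum_{L\lesssim M^3}L^{1/2}(L^{-2}+M^{-3})(L/M^2)^{1/2}\lesssim\Lambda M^{-1}\|h\|_{L^2}.\qedhere
\]
\end{proof}

\subsection{Nonlinear estimates}
The following three propositions are proved in Section \ref{sec:proofs}.

\begin{prop}\label{prop:S}
$\|\varphi_Tuv\|_{X^{s,-b_1}}\lesssim T^\theta\|u\|_\cX\|v\|_\cY$. If $s\ge0$, then also $\|\varphi_Tu_1\bar u_2u_3\|_{X^{s,-b_1}}\lesssim T^\theta\prod_j\|u_j\|_\cX$.
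\end{prop}

\begin{prop}\label{prop:vv}
Let $z=K_A\p_x(\varphi_Tv_1v_2)$. Then $\|z\|_{V^k}\lesssim T^\theta\|v_1\|_\cY\|v_2\|_\cY$. In Case I the same bound holds for $\|P_{\Omega_S}z\|_{L^2_tH^{k+2}_x}$.
\end{prop}

\begin{prop}\label{prop:uu}
Let $z=K_A\p_x(\varphi_Tu_1\bar u_2)$ and $k_1=\min(4s,s+\frac34)$. Then $\|z\|_{V^{k_1}}\lesssim T^\theta\|u_1\|_\cX\|u_2\|_\cX$. In Case II also $[z]\lesssim T^{\delta_2}\|u_1\|_\cX\|u_2\|_\cX$.
\end{prop}

\begin{cor}\label{cor:main}
Suppose that $T=1$, or that one factor in each product below is flat. Then
\begin{align*}
\|D_S(\varphi_Tuv)\|_\cX&\lesssim T^{\delta_1}\|u\|_\cX\|v\|_\cY,&
\|D_S(\varphi_Tu_1\bar u_2u_3)\|_\cX&\lesssim T^\theta\textstyle\prod_j\|u_j\|_\cX\quad(s\ge0),\\
\|D_A\p_x(\varphi_Tu_1\bar u_2)\|_\cY&\lesssim T^{\delta_2}\|u_1\|_\cX\|u_2\|_\cX,&
\|D_A\p_x(\varphi_Tv_1v_2)\|_\cY&\lesssim T^\theta\|v_1\|_\cY\|v_2\|_\cY .
\end{align*}
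In the first estimate $\delta_1$ can be replaced by $\theta$ if $u$ is flat.
\end{cor}
\begin{proof}
By Lemma \ref{lem:free} we may replace $D$ by $K$. Lemma \ref{lem:product} and \eqref{poly} give
\[
\cT^{a-\theta}\cdot\cT^c,\ \ \cT^a\cdot\cT^{c-\delta_1}\subset\cT^{a-1},\qquad
\cT^{a-\theta}\cdot\cT^a,\ \ \cT^{c-\theta}\cdot\cT^c\subset\cT^{c-2/3}.
\]
For the third inclusion, note that $c-\frac23\le a-\frac1{36}$ and $c-\frac23\le2a-\frac12-\frac19$. If $s\ge0$, we also have $\cT^a\cdot\cT^a\subset\cT^{a-1/3}$ and $\cT^{a-\theta}\cdot\cT^{a-1/3}\subset\cT^{a-1}$. Put the cutoff on the flat factor and apply Lemma \ref{lem:cutoff}(c). With Lemma \ref{lem:free} and Proposition \ref{prop:S}, this proves the two Schr\"odinger estimates. With Lemma \ref{lem:off}, it bounds $\|(1-\Pi)z\|_{\cT^c}$ for the two Airy terms $z$.

The rest of the $\cY$ norm of $z$ comes from Propositions \ref{prop:vv} and \ref{prop:uu}, as follows. In Case I we have $k\le k_1$, and the norm on $\Omega_S$ is covered because $s-\frac5{12}\le\min(k+2,k_1+\frac32)$. In Case II we have $k_1=s+\frac34$, and only $\|(1-\Pi)z\|_{\cE^k}$ for the term $u_1\bar u_2$ remains. It is bounded by Lemma \ref{lem:off} and the inclusion
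\begin{equation}\label{Eprod}
\cE^s\cdot\cE^s\subset\cE^{k-2+3\delta_2},
\end{equation}
which holds by Lemma \ref{lem:product}, since $k-2+3\delta_2\le s$ and $k-2s\le\frac43$.
\end{proof}

\section{Proof of Theorem \ref{thm:LWP}}\label{sec:main}

\subsection{A contraction argument}\label{sec:contraction}
We first record how jets propagate. Throughout, only jets that exist in $\cX\times\cY$ are meant.
\begin{equation}\label{jets}
\begin{gathered}
\text{If $U,U'$ have the same jets of order $<n$,}\\
\text{then $\cN_T(U),\cN_T(U')$ have the same jets of order $\le n$.}
\end{gathered}
\end{equation}
Indeed, the difference of the outputs vanishes at $t=0$. By \eqref{damped}, its $j$th jet is determined by its $(j-1)$th jet and by $\p_t^{j-1}$ of the forcing at $t=0$. Since $|a-c|\le1$, the existence of a $j$th jet for one component implies that both components have $j-1$ continuous time derivatives. So the Leibniz rule applies, and \eqref{jets} follows by induction on $j$.

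Extend $u_0,v_0$ to $\R$ by fixed bounded linear operators, and put
\[
U^0=(E_Su_0,E_Av_0),\qquad U^{n+1}=U^0+\cN_1(U^n).
\]
By Corollary \ref{cor:main} with $T=1$, each $U^n$ is a bounded polynomial function of the data with values in $\cX\times\cY$. By \eqref{jets}, the jets of $U^{n+1}-U^n$ of order $\le n$ vanish. All jets have order at most $4$, so $U^5-U^4$ is flat. Differentiating the equation for $U^5$ now shows that the jets of $e^tU^5$ on $x>0$ obey the recursion for $\phi_j,\psi_j$. In particular, the functions in \eqref{compat} are well defined and continuous up to $x=0$.

For flat $W=(W_1,W_2)\in\cX\times\cY$, with $W_2$ real, define
\begin{align*}
\Phi(W)&=U^5+\cN_T(U^4+W)-\cN_T(U^4),\\
\Gamma(W)&=\Phi(W)-U^4+\cB\big(e^{-t}(f,g)-\Phi(W)|_{x=0}\big).
\end{align*}
By \eqref{jets} and Lemma \ref{lem:bdry}, $\Gamma(W)$ is flat.

Suppose that $\Gamma(W)=W$. Then $U=U^4+W$ solves \eqref{damped} in $Q_T$ and has the correct initial values. As $\Phi(W)$ has the jets of $U^5$, condition \eqref{compat} says exactly that the Taylor polynomials subtracted by $\cB$ vanish. So for compatible data $e^tU$ is a solution on $[0,T]$.

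It remains to find the fixed point. Let the data range over a ball, and let $\rho\ge1$ bound $\|U^4\|$ and $\|\Gamma(0)\|$. Neither quantity depends on $T$. For flat $W,W'$ in a bounded set, write $\dot W=W-W'$. Corollary \ref{cor:main} and Lemma \ref{lem:bdry} give
\begin{align*}
\|\Gamma_1(W)-\Gamma_1(W')\|_\cX&\le C_1T^\theta\|\dot W\|+CT^{\delta_1}(\rho+\|W_1'\|_\cX)\|\dot W_2\|_\cY,\\
\|\Gamma_2(W)-\Gamma_2(W')\|_\cY&\le C_1T^\theta\|\dot W\|+CT^{\delta_2}(\rho+\|W_1\|_\cX+\|W_1'\|_\cX)\|\dot W_1\|_\cX,
\end{align*}
where only $C_1$ depends on the bounded set.

If $\delta_2>0$, consider the set $\|W_2\|\le2\rho$, $\|W_1\|\le C'\rho^2$. Taking $W'=0$ shows that it is invariant when $C'$ is large and $T$ is small. On this set every entry of the Lipschitz matrix tends to $0$ with $T$, except possibly the one from $\dot W_2$ to $\Gamma_1$, which stays bounded. Hence $\Gamma$ contracts the norm $\|W_1\|+\Lambda\|W_2\|$ if $\Lambda$ is large and then $T$ is small. If $\delta_2=0$, then $\delta_1>0$. We then use the set $\|W_1\|\le2\rho$, $\|W_2\|\le C'\rho^2$ and the norm $\Lambda\|W_1\|+\|W_2\|$.

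For small data, $\Gamma$ with $T=1$ is a contraction on a small ball, since the nonlinearity is at least quadratic. In all cases $\Gamma$ is a polynomial in $W$ and the data. The fixed point is therefore analytic in the data, by the implicit function theorem.

\subsection{Uniqueness of solutions}
\begin{lem}\label{lem:unique}
Let $z\in C([0,T];H^{-1}(\R^+))\cap C_b([0,\infty);L^2(0,T))$ solve the free Schr\"odinger or Airy equation in $Q_T$, with zero initial and boundary values. Then $z=0$.
\end{lem}
\begin{proof}
Extend $z$ by zero to $t<0$. It still solves the equation. Convolve in $t$ with a mollifier supported in $(0,\delta)$, obtaining $z^\delta$. For $t<T$, all $t$-derivatives of $z^\delta$ lie in $L^\infty(\R^+)\cap H^{-1}(\R^+)$. By the equation, so do all $\p_x^{mj}z^\delta$. Hence $z^\delta$ is smooth in $t$ with values in $H^\infty(\R^+)$, and $z^\delta(0,t)=0$. Integration by parts shows that $\frac d{dt}\|z^\delta\|_{L^2(\R^+)}^2$ equals $0$ for $m=2$ and $-|\p_xz^\delta(0,t)|^2$ for $m=3$. Thus $z^\delta=0$.
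\end{proof}

Let $e^tU$ and $e^tU'$ be two solutions on $[0,T]$ with the same data. We work in $\cX_*\times\cY_*$, where $\delta_1=\delta_2=\theta$ and every function is flat. Write $(F,G)(U)-(F,G)(U')=\mathcal M(U-U')$, where $\mathcal M$ is a pointwise real-linear map with coefficients polynomial in $U,U'$ and their conjugates.

Given $W$ equal to $U-U'$ on $Q_\delta$, put
\[
z=(D_S,D_A\p_x)\big[\eta(t/\delta)\mathcal MW\big],\qquad W'=z-\cB(z|_{x=0}).
\]
On $Q_\delta$, $W'$ solves the same linear problem as $U-U'$. By Lemma \ref{lem:unique} they are equal there. By Corollary \ref{cor:main}, $\|W'\|\le\frac12\|W\|$ if $\delta$ is small in terms of $\|U\|+\|U'\|$. Iterating gives $U=U'$ on $Q_\delta$. The norms are invariant under time translation, so finitely many such steps cover $[0,T]$. This proves Theorem \ref{thm:LWP}.

\section{Ill-posedness outside the admissible region}\label{sec:ill}
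Apply Theorem \ref{thm:LWP} at the admissible pair $(10,12)$. For $\bd\in\cD$ and small $\varepsilon$, the solution with data $\varepsilon\bd$ is $\sum_n\varepsilon^nU_n(\bd)$ on $[0,1]$, where $U_n=(u_n,v_n)$ is a bounded $n$-homogeneous polynomial on $\cH^{10,12}$. A $C^3$ map as in Theorem \ref{thm:sharp} would give
\begin{equation}\label{iter}
\|U_n(\bd)\|_{C([0,T];H^s\times H^k)}\lesssim\|\bd\|^n_{\cH^{s,k}},\qquad n=1,2,3,\quad\bd\in\cD .
\end{equation}
We show that \eqref{iter} forces $(s,k)$ to be admissible. Below, $N$ is large.

\subsection{The condition $k\ge\frac32s-\frac{13}4$}\label{sec:edge}
Fix a real $f\in C_c^\infty(0,T)$, $f\ne0$. Take $u_0=v_0=0$ and $g=N^{-2c}f(t)\cos(N^2t)$. These data $\bd_N$ are bounded in $\cH^{s,k}$. The function $u_2$ solves $i\p_tu_2+\p_x^2u_2=\alpha H$, with $H=u_1v_1$ and zero data. Here $u_1$ does not depend on $N$, and $v_1=e^tB_A(e^{-t}g)$. For $j\le2$ and $0\le t\le T$,
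\[
\|\p_x^jv_1(t)\|_{L^1(\R^+)}\lesssim\int|\mu|^{j-1}|\wh{e^{-t}g}|\,d\tau\lesssim N^{\frac23-2c}.
\]
Thus $\|H(t)\|_{W^{2,1}(\R^+)}\lesssim N^{2/3-2c}$.

Choose a real $\chi\in C_c^\infty(\R^+)$ with $\chi(2(T-t))=1$ on $\operatorname{supp}f$, and let
\[
\Psi(x,t)=\frac i\pi\int\wh\chi(y)\,e^{i(T-t)\xi^2}\sin(\xi x)\,dy,\qquad\xi=N+\frac yN .
\]
This is a free Schr\"odinger wave that vanishes at $x=0$. At $t=T$ it equals $e^{iNx}\chi(x/N)$ for $x>0$. Two integrations by parts give $\int_0^\infty H\sin(\xi x)\,dx=H(0,t)/\xi+O(\xi^{-2}\|H\|_{W^{2,1}})$. We use this for $|y|\le N$, where $\xi^2=N^2+2y+y^2/N^2$, and the rapid decay of $\wh\chi$ for $|y|>N$. We obtain
\begin{align*}
\int_0^\infty u_2(x,T)e^{-iNx}\chi(x/N)\,dx&=-i\alpha\int_0^T\!\!\int_0^\infty H\overline\Psi\,dx\,dt\\
&=-\frac{2\alpha}N\int_0^Tfg\,e^{-i(T-t)N^2}dt+O(N^{-\frac43-2c}).
\end{align*}
The right side has modulus $\sim N^{-1-2c}$. Define
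\[
\ell_N(U)=N^{s-\frac12}\int_0^\infty u(x,T)e^{-iNx}\chi(x/N)\,dx .
\]
Then $|\ell_N(U)|\lesssim N^{s-r}\|u(T)\|_{H^r(\R^+)}$ for every $r$, and
\begin{equation}\label{lower}
|\ell_N(U_2(\bd_N))|\sim N^{s-\frac23k-\frac{13}6}.
\end{equation}
So \eqref{iter} implies $k\ge\frac32s-\frac{13}4$.

\subsection{The exceptional lines}
Let $s=2j+\frac12$, so that $a=j+\frac12$. The function $t^j\eta(t)$ lies in the closure of $C_c^\infty(\R^+)$ in $H^a(\R^+)$. By \eqref{iter} with $n=1$, the free solution $z$ with this boundary value and zero initial value belongs to $C([0,T];H^s(\R^+))$. Lemma \ref{lem:unique} gives $z(\kappa x,\kappa^2t)=\kappa^{2j}z(x,t)$ for $0<\kappa\le1$. Therefore the scale-invariant quantity
\[
\int_0^\infty\!\!\int_0^\infty\frac{|\p_x^{2j}z(x,t)-\p_x^{2j}z(y,t)|^2}{|x-y|^2}\,dx\,dy
\]
does not depend on $t\in(0,T]$. It tends to $0$ as $t\to0$, so it vanishes. Then $z(t)$ is a polynomial in $L^2(\R^+)$, hence zero, which contradicts $z(0,t)=t^j$. The case $k=3j+\frac12$ is the same, with $\kappa^3t$ and $\p_x^{3j}$.

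\subsection{Obstructions inherited from the line}\label{sec:inherit}
Let $u_0,v_0\in C_c^\infty(\R)$, and let $U_n^\R$ be the corresponding Taylor coefficients for the problem on $\R$. They are smooth in $t$ with values in Schwartz functions. Let $\bd^y\in\cD$ consist of the initial values translated by a large $y$, with zero boundary values. We claim that
\begin{equation}\label{transfer}
U_n(\bd^y)-U_n^\R(\cdot-y)\to0\quad\text{in }C([0,1];L^2(\R^+))\quad\text{as }y\to\infty,\qquad n\le3 .
\end{equation}
To see this, add to $\varepsilon\bd^y$ the boundary values $\eta(t)\sum_{n\le3}\varepsilon^nU_n^\R(-y,t)$. They vanish to infinite order at $t=0$, so the data remain compatible. By Lemma \ref{lem:unique}, the first three Taylor coefficients in $\varepsilon$ of the new solution are the restrictions of $U_n^\R(\cdot-y)$. The added boundary values tend to $0$ in every Sobolev norm, while $\bd^y$ stays bounded in $\cH^{10,12}$. This proves \eqref{transfer}.

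Testing against translates of $C_c^\infty$ functions, we see that \eqref{iter} implies the same bound on $\R$, and by density it holds for Schwartz data. The remaining examples are of a known type \cite{Bou,Wu,CLS}; we include them for completeness. Let $\omega\in C_c^\infty(-1,1)$ be even and nonnegative, with $\omega(0)>0$, and let $\delta>0$ be small and fixed. Hats now denote spatial transforms, and all data below have norm $\sim1$. When $v_0=0$,
\[
\wh v_2(\xi,t)=\frac{i\gamma\xi}{2\pi}e^{it\xi^3}\int_0^t\!\!\int e^{-it'\xi(\xi^2+\xi_1+\xi_2)}\wh u_0(\xi_1)\overline{\wh u_0(\xi_2)}\,d\xi_1dt',\qquad\xi_2=\xi_1-\xi .
\]

(1) Take $v_0=0$ and $\wh u_0=\omega(\xi)+N^{-s}\omega(\xi-N)$. For $|\xi-N|\le\delta$ and $t=\delta N^{-3}$ the phase is $O(\delta)$. So $\|v_2(t)\|_{H^k}\gtrsim N^{k-s-2}$, and $k\le s+2$.

(2) Take $v_0=0$ and $\wh u_0=N^{1-2s}\sum_\pm\omega\big(N^2(\xi+\frac12(N^2\pm N))\big)$. For $|\xi-N|\le\delta N^{-2}$ and $t=\delta$ the phase is $O(\delta)$. So $\|v_2(\delta)\|_{H^k}\gtrsim N^{k-4s}$, and $k\le4s$.

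(3) Let $\beta\ne0$, $v_0=0$ and $\wh u_0=N^{-s}\omega(\xi-N)$. Then $\wh v_2=O(N^{-2s-1})$ is supported in $|\xi|\le2$. The forcing for $u_3$ is $\beta|u_1|^2u_1+\alpha u_1v_2$. By Galilean invariance the first term contributes $\sim N^{-2s}$ to $\|u_3(\delta)\|_{H^s}$, and the second contributes $O(N^{-2s-1})$. So $s\ge0$.

(4) Take $u_0=0$ and $\wh v_0=N^{1/4-k}\sum_\pm\omega(N^{1/2}(\xi\pm N))$. With a constant $C\ne0$,
\[
\wh v_3=C\xi e^{it\xi^3}\int_0^t\!\!\int_{\xi_1+\xi_2+\xi_3=\xi}\frac{e^{-3it'(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3)}-e^{-3it'\xi\xi_3(\xi_1+\xi_2)}}{\xi_1\xi_2}\prod_j\wh v_0(\xi_j).
\]
Let $|\xi-N|\le\delta N^{-1/2}$ and $t=\delta$. Two of the $\xi_j$ are near $N$ and one is near $-N$, so the first phase is $O(\delta)$. The three sign patterns have equal weight, and $N^2/(\xi_1\xi_2)$ is close to $1,-1,-1$ on them. Thus the first exponential contributes $\sim N^{-2}N^{3/4-3k}$. Integrating the second in $t'$ shows that it contributes $O(N^{-7/2}N^{3/4-3k}\log N)$. So $\|v_3(\delta)\|_{H^k}\gtrsim N^{-2k-3/2}$, and $k\ge-\frac34$.

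This completes the proof of Theorem \ref{thm:sharp}.

\subsection{Proof of Theorem \ref{thm:loss}}
Consider (i), and let $\mathcal K$ be the closure of $\cD$ in $\cH^{s',k}$. These data are compatible in $\cH^{s,k}$. On a small ball of $\mathcal K$, the solution $U(\bd)$ is given by a convergent power series with values in $C([0,1];H^s\times H^k)$. The sets $\{\bd:\sup_{t\le T}\|u(t)\|_{H^{s'}}\le C\}$ are closed, by weak compactness. By Baire's theorem it suffices to show that none has an interior point $\bd_*$ in a sufficiently small ball.

Suppose that one does. The data $\bd_N$ of Section \ref{sec:edge} are bounded in $\mathcal K$, and $\ell_N$ is uniformly bounded on $C([0,T];H^s\times H^k)$. Hence
\[
h_N(z_1,z_2)=\ell_N\big(U(z_1\bd_*+z_2\bd_N)\big)
\]
extends holomorphically, with a uniform bound, to a fixed polydisc $|z_1|<2$, $|z_2|<r$. In a fixed real neighborhood of $(1,0)$ we have $|h_N|\lesssim N^{s-s'}\to0$. By Montel's theorem and the identity theorem, $h_N\to0$ locally uniformly. So $2\ell_N(U_2(\bd_N))=\p_{z_2}^2h_N(0,0)\to0$, contradicting \eqref{lower}.

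For (ii), use example (1) or (2), at its time $t_N\le T$. The lower bound there comes from frequencies $|\xi|\sim N$. So there are $\phi_N\in C_c^\infty(\R)$ with $\|\phi_N\|_{H^{-k}}\lesssim1$, $\|\phi_N\|_{H^{-k'}}\lesssim N^{k-k'}$ and $|\lb v_2(t_N),\phi_N\rb|\gtrsim1$. Approximate $u_0$ by $C_c^\infty$ functions, and translate the data and $\phi_N$ using \eqref{transfer}. This gives $\bd_N$ and $\ell_N$ with the properties used above.

\section{Proofs of nonlinear estimates}\label{sec:proofs}
It suffices to treat inputs with bounded spatial frequencies, since the products of the truncations $P_{\le N}$ converge in $L^1_{\rm loc}$. When the norms depend only on the modulus of the Fourier transform, we assume that the transforms are nonnegative.

The Strichartz estimates $\|e^{it\p_x^2}\phi\|_{L^6}+\||D_x|^{1/6}e^{-t\p_x^3}\phi\|_{L^6}\lesssim\|\phi\|_{L^2}$ \cite{KPV}, superposition, interpolation and Bernstein's inequality give the following. If $\wh z$ is supported in $|\sigma|\lesssim L$, and in $\lb\xi\rb\sim N$ in the Airy case, then
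\begin{equation}\label{Str}
\begin{aligned}
\|z\|_{L^p}&\lesssim L^{\frac34-\frac3{2p}}\|z\|_{L^2},\quad2\le p\le6&&(m=2),\\
\|z\|_{L^4}&\lesssim N^{-1/8}L^{3/8}\lb L/N^3\rb^{-1/8}\|z\|_{L^2}&&(m=3).
\end{aligned}
\end{equation}
The next lemma is standard; compare \cite{Tao1}.

\begin{lem}\label{lem:block}
For $j=0,1,2$, let $f_j\ge0$ have $\|f_j\|_{L^2}\le1$ and be supported in $|\tau-\omega_j(\xi)|\lesssim L_j$, where $\omega_j\in\{0,-\xi^2,\xi^3\}$. Let $I$ be the integral of $f_0f_1f_2$ over a subset of $(\xi_0,\tau_0)=(\xi_1,\tau_1)\pm(\xi_2,\tau_2)$. Put $L=\max L_j$ and $\Xi=(L_0L_1L_2/L)^{1/2}$.
\begin{itemize}
\item[(a)] If one $\xi_j$ is confined to a set of measure $\rho$, then $I\lesssim(\rho\min L_j)^{1/2}$.
\item[(b)] If $|\omega_i'(\xi_i)-\omega_j'(\xi_j)|\gtrsim\mathsf v$ on the domain, then $I\lesssim(L_iL_j/\mathsf v)^{1/2}$.
\item[(c)] If no $\omega_j$ is zero, then $I\lesssim\Xi$.
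\end{itemize}
\end{lem}
\begin{proof}
For (a), apply Young's and the Cauchy--Schwarz inequalities, first in the $\tau$ variables and then in the $\xi$ variables. For (b), fix the third point. Then $\tau_i$ ranges over length $O(\min(L_i,L_j))$. Also, a polynomial in $\xi_i$ of degree at most $3$, with derivative $\gtrsim\mathsf v$ in modulus, ranges over length $O(\max(L_i,L_j))$. So $(\xi_i,\tau_i)$ lies in a set of measure $O(L_iL_j/\mathsf v)$, and Cauchy--Schwarz applies. For (c), put the two factors of smaller modulation in $L^4$ and use \eqref{Str}.
\end{proof}

We argue by duality and decompose each function dyadically in $\lb\xi\rb$ and in modulation. Let $J$ be the contribution of one triple of pieces, each normalized in its space. We often use
\[
\Xi\,(L_0L_1L_2)^{-b}\le L^{-\frac12+3\epsilon}.
\]
A bound $J\lesssim L^{-\kappa}$ with $\kappa>0$ is summable. Indeed, the two largest frequencies are comparable and are summed by Cauchy--Schwarz. In every case below, the smallest frequency is either $O(L)$ or is determined by the largest up to $O(1)$ choices. So the other parameters cost only powers of $\log2L$.

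In the two coupling terms there is an Airy wave at $(\xi,\tau)$, with $\lb\xi\rb\sim M$ and modulation $L_0$. There are also two Schr\"odinger waves at $(\xi_j,\tau_j)$, with sizes $N_j$ and modulations $L_j$, $j=1,2$. We have $(\xi,\tau)=(\xi_1-\xi_2,\tau_1-\tau_2)$, and we put $N=\max(N_1,N_2)$. Then
\begin{equation}\label{resid}
\sigma_1-\sigma_2-\sigma_0=\xi(\xi^2+\xi_1+\xi_2).
\end{equation}
The slopes of the Schr\"odinger waves differ from each other by $2|\xi|$, and from the Airy slope by $|3\xi^2+2\xi_j|$. Hence, by Lemma \ref{lem:block}(b), if $M\gg1$ and $N\ll M^2$, then
\begin{equation}\label{nonres}
L\gtrsim M^3,\qquad I\lesssim M^{-1/2}\Xi,\qquad\text{and}\quad I\lesssim M^{-1}\Xi\ \text{ if }\max(L_1,L_2)\sim L .
\end{equation}

\subsection{Proof of Proposition \ref{prop:S}}
By \eqref{Str}, $X^{0,b}\subset L^5$ and $X^{0,1/5}\subset L^{5/2}$. H\"older's inequality and $\lb\xi\rb^s\lesssim\prod\lb\xi_j\rb^s$ then bound $u_1\bar u_2u_3$ in $X^{s,-1/5}$, and Lemma \ref{lem:cutoff}(a) gives the cubic estimate. In Case II, Lemma \ref{lem:product} gives $\|\varphi_Tuv\|_{L^2_tH^s_x}\lesssim T^{1/2}\|u\|_{\cE^s}\|v\|_{\cE^k}$, which suffices.

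In Case I we prove $\|uv\|_{X^{s,-b_0}}\lesssim\|u\|_{X^{s,b}}\|v\|_\cY$ and then apply Lemma \ref{lem:cutoff}(a). Let the output have index $1$. Replacing $b_0$ by $b$ changes each piece by a factor at most $L^{1/50}$, so it is enough to show that $J\lesssim L^{-1/36+3\epsilon}$ for the $X^{s,-b}$ norm. By \eqref{w},
\[
J\lesssim(N_1/N_2)^sM^{-k}\lb L/M^3\rb^{1/8}(L_0L_1L_2)^{-b}I .
\]

\emph{Case 1: $N_1\sim N_2$.} We use $M^{-k}\le M^{3/4}$. If $L\gtrsim M^3$, Lemma \ref{lem:block}(c) gives
\[
J\lesssim M^{3/8}L^{-3/8+3\epsilon}\lesssim L^{-1/4+3\epsilon}.
\]
If $L\ll M^3$, then \eqref{resid} forces $|\xi_j+\xi^2/2|\ll M^2$. So $N\sim M^2$ and $|3\xi^2+2\xi_1|\sim M^2$. Lemma \ref{lem:block}(b) gives $J\lesssim M^{-1/4}L^{2\epsilon}\lesssim L^{-1/12+2\epsilon}$.

\emph{Case 2: $N_1\not\sim N_2$.} Now $M\sim N\gg1$, and \eqref{nonres} applies. If $s\le1$ or $N_1\ll N_2$, then $(N_1/N_2)^sM^{-k}\lesssim M^{7/4}$. Hence
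\[
J\lesssim M^{5/4}(L/M^3)^{1/8}L^{-1/2+3\epsilon}\lesssim L^{-1/12+3\epsilon}.
\]
Let $s>1$ and $N_2\ll N_1$. By \eqref{poly}, $(N_1/N_2)^sM^{-k}\lesssim M^{29/12}N_2^{-1}$.

Suppose first that $L_0=L$ and $(\xi,\tau)\in\Omega_S$. Then $L\sim M^3$. Using the last term of the $\cY$ norm and $I\lesssim M^{-1/2}(L_1L_2)^{1/2}$, we get
\[
J\lesssim M^sM^{\frac5{12}-s}M^{-\frac12}L^{2\epsilon}\sim L^{-1/36+2\epsilon}.
\]
In the remaining cases we claim that $I\lesssim N_2^{1/2}M^{-1}\Xi$. If $\max(L_1,L_2)=L$, this follows from \eqref{nonres}. If $L_0=L$ and $|\tau|>2\xi^2$, then $\max(L_1,L_2)\gtrsim M^2$, because $|\xi_1^2-\xi_2^2|\le\frac32\xi^2$. The claim then follows from Lemma \ref{lem:block}(a). Therefore
\[
J\lesssim M^{17/12}(L/M^3)^{1/8}L^{-1/2+3\epsilon}=M^{25/24}L^{-3/8+3\epsilon}\lesssim L^{-1/36+3\epsilon}.
\]

\subsection{Proof of Proposition \ref{prop:vv}}
We first prove that, for $\lambda\ge1$ and $z=K_A\p_x(v_1v_2)$,
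\begin{equation}\label{base}
\|z\|_{\wt V^{-3/4}}+\|P_{\Omega_S}z\|_{L^2_tH^{5/4}_x}\lesssim\lambda^{-1/20}\|v_1\|_{Z_\lambda^{-3/4}}\|v_2\|_{Z_\lambda^{-3/4}} .
\end{equation}
Let the output have index $0$, and let $\lb\xi_j\rb\sim N_j$ with $N_1\le N_2=N$. Let $L_0\sim1+|\sigma_0|$ and $L_j\sim\lambda+|\sigma_j|$ for $j=1,2$. Then $L\gtrsim\lambda+|\xi_0\xi_1\xi_2|$. Write $w_j=w(\xi_j,L_j)$. By \eqref{w} and \eqref{Str},
\begin{equation}\label{L4}
\|P_Nv\|_{L^4}\lesssim N^{5/8}\lambda^{-1/8+\epsilon}\|P_Nv\|_{Z_\lambda^{-3/4}} .
\end{equation}
In Cases 1--4 we bound the forcing in $\wt X^{-3/4,-b}$, which suffices for the first term of \eqref{base} by Lemma \ref{lem:free}. The multiplier in the trilinear form is then $|\xi_0|N_0^{-3/4}L_0^{-b}(w_1w_2)^{-1}$.

\emph{Case 1: $N\lesssim1$.} Lemma \ref{lem:block}(a) gives $J\lesssim(\min L_j)^{1/2}(L_0L_1L_2)^{-3/8}\le L^{-3/8}$. From now on $N\gg1$.

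\emph{Case 2: $L=L_i$ for an input $i$, and $N_0\sim N_j\sim N$ for the other input $j$.} Here $L\gtrsim N^2|\xi_i|$, and the definition of $w$ gives
\[
w_i^{-1}\lesssim N^{-3/4}+1_{|\xi_i|\le1}L^{-1/2-\epsilon}.
\]
For the first term we decompose only in $N_0\sim N_j$. Put the $i$th factor in $L^2$ and the other two in $L^4$. By \eqref{Str} and \eqref{L4} the contribution is $O(N^{1/4}N^{-3/4}N^{-1/8}N^{5/8}\lambda^{-1/8+\epsilon})=O(\lambda^{-1/8+\epsilon})$, and we sum by Cauchy--Schwarz. For the second term use Lemma \ref{lem:block}(a) with $|\xi_i|\lesssim L/N^2$:
\[
J\lesssim N\,L^{-1/2-\epsilon}(L/N^2)^{1/2}(L_0L_j)^{1/4-3/8}\le L^{-\epsilon}\lambda^{-1/8}.
\]

\emph{Case 3: $N_1\ll N$ and $L\in\{L_0,L_2\}$.} We have $L\gtrsim N_1^3$. Lemma \ref{lem:block}(b) with $\mathsf v=N^2$ gives $I\lesssim N^{-1}\Xi$. By \eqref{w},
\[
J\lesssim N_1^{3/4}(L/N_1^3)^{1/4}L^{-1/2+3\epsilon}=L^{-1/4+3\epsilon}.
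\]

\emph{Case 4: $N_0\ll N$ and $L\in\{L_1,L_2\}$.} Again $I\lesssim N^{-1}\Xi$. Also $|\xi_0|\lesssim\rho:=\min(L/N^2,N)$, and $\rho\lb L/N^3\rb\sim L/N^2$. So
\[
J\lesssim\rho^{1/4}N^{1/2}\lb L/N^3\rb^{1/4}L^{-1/2+3\epsilon}\lesssim L^{-1/4+3\epsilon}.
\]

\emph{Case 5: $N_1\sim N$ and $L=L_0$.} We estimate the three parts of the $\wt V^{-3/4}$ norm directly, for fixed $N_1\sim N_2$, and then sum by Cauchy--Schwarz. Since $L_0\gtrsim N^2|\xi_0|$,
\[
w(\xi_0,L_0)|\xi_0|/L_0\le(|\xi_0|/L_0)^{5/8}\lesssim N^{-5/4}.
\]
With \eqref{L4}, this bounds the $Z^{-3/4}$ norm by $\lambda^{-1/4+2\epsilon}$. On the support of $\Pi$ we have $L_0\sim\lb\xi_0\rb^3\sim\lb\tau_0\rb$ in the present case. So Cauchy--Schwarz in $\xi_0$ bounds the $L^2_\tau L^1_\xi$ part by the $Z^{-3/4}$ norm.

For the last part fix $L$, so that $|\xi_0|\lesssim\rho$ as in Case 4. By \eqref{w}, each $\wh v_j$, restricted to $L_j\le L$, has $L^2_\xi L^1_\tau$ norm $O(N^{3/4}L^\epsilon\lb L/N^3\rb^{1/8})$. The product of these two norms bounds the convolution in $L^\infty_\xi L^1_\tau$. The contribution is thus
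\[
\lesssim\rho^{3/4}L^{-1}N^{3/2}L^{2\epsilon}\lb L/N^3\rb^{1/4}\lesssim L^{-1/4+2\epsilon}.
\]

\emph{The norm on $\Omega_S$.} There $|\wh z|\sim\xi_0^{-2}|\wh{v_1v_2}|$, so the multiplier is $N_0^{-3/4}(w_1w_2)^{-1}$. The dual function satisfies $|\tau_0|\le2\xi_0^2$, and we apply Lemma \ref{lem:block} with $\omega_0=0$ and $L_0=N_0^2$. Since $|\xi_1^3+\xi_2^3|\ge\frac14|\xi_0|\max(\xi_0^2,\xi_1^2,\xi_2^2)$, we have $L=\max(L_1,L_2)\gtrsim N_0N^2$. If $N_1\sim N$, part (b) with $\mathsf v=N^2$ gives
\[
J\lesssim(N_0N^2)^{1/4}\lb L/N^3\rb^{1/4}L^{-1/2+2\epsilon}\lesssim L^{-1/4+2\epsilon}.
\]
If $N_1\ll N$, part (a) gives $J\lesssim N_1^{5/4}(L/N_1^3)^{1/4}L^{-1/2+2\epsilon}\lesssim L^{-1/12+2\epsilon}$. Since $L\ge\lambda$, this completes the proof of \eqref{base}.

Now take $\lambda=1/T$ and write $\varphi_Tv_1v_2=(\varphi_Tv_1)(\eta(t/2T)v_2)$. In Case I the proposition follows from \eqref{base}, Lemma \ref{lem:cutoff}(b) and $\lb\xi_0\rb^{k+3/4}\lesssim(\lb\xi_1\rb\lb\xi_2\rb)^{k+3/4}$.

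In Case II put $k_1=s+\frac34>1$, so that $k-k_1\le\frac54$. We split the product according to spatial frequencies, which commutes with the cutoffs. By symmetry let $|\xi_1|\le|\xi_2|$. If $\lb\xi_2\rb\le100\lb\xi_1\rb$, then $\lb\xi_0\rb^{k+3/4}\lesssim(\lb\xi_1\rb\lb\xi_2\rb)^{k_1+3/4}$, and \eqref{base} applies with both inputs in $Z^{k_1}$. Otherwise write $v_2=P_{\Omega_A}v_2+v_2'$. The first part lies in $Z^k$, and \eqref{base} applies again.

For $v_2'$ we put the cutoff on $v_1$ alone. On the Fourier support of $v_2'$ we have $|\tau_2|<\frac12|\xi_2|^3$. Hence $\|P_Nv_2'\|_{L^2}\lesssim N^{-k_1-3/2}\|P_Nv_2'\|_{Z^{k_1}}$ and $L\sim\max(L_0,L_1)\gtrsim N^3+\lambda$. For the $\wt X^{k,-b}$ norm, Lemma \ref{lem:block}(a) gives
\[
J\lesssim N^{k+1}N^{-k_1-\frac32}N_1^{\frac12-k_1}\min(L_0,L_1)^{1/2}L_0^{-b}L_1^{-3/8}\lesssim N^{3/4}L^{-3/8+\epsilon}\lesssim L^{-1/8+\epsilon}.
\]
Lemmas \ref{lem:free} and \ref{lem:cutoff}(b) finish the proof.

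\subsection{Proof of Proposition \ref{prop:uu}}
Choose $\chi\in C_c^\infty(\{1<|\xi|<1.1\})$ with $\chi\ge0$ and $\sum_{j\in\mathbb Z}\chi(\xi/1.04^j)=1$ for $\xi\ne0$. Let $u^M$ be the part of $u$ with spatial frequencies in $[-M^2,-M^2/4]$. Write $u_1\bar u_2=G_1+G_2+G_3$, where
\begin{gather*}
G_1=\sum_{M\in M_0\cdot1.04^{\N}}\chi(D_x/M)\big(u_1^M\overline{u_2^M}\big),\\
G_3=\sum_{M\ge M_0\text{ dyadic}}G_{3,M},\qquad G_{3,M}=P_M\big(P_{\le2^{-15}M^2}u_1\;\overline{P_{\le2^{-15}M^2}u_2}\big).
\end{gather*}
If $|\xi|\ge2M_0$ and $|\xi^2+\xi_1+\xi_2|\le\xi^2/10$, then $-\xi_j/\xi^2\in[0.44,0.56]$. There the bilinear symbol of $G_1$ is $1$ and that of $G_3$ is $0$. If $M\gg1$ and $N\ll M^2$, the reverse holds. So the symbol of $G_2$ is bounded, and on its support, by \eqref{resid},
\begin{equation}\label{G2}
N_1\sim N_2\gtrsim M^2,\qquad L\gtrsim M^3+|\xi|N .
\end{equation}

\emph{The term $G_1$.} If $|\xi|\ge0.9M$ and $\xi_1\in[-M^2,-M^2/4]$, then $3\xi^2+2\xi_1\ge0.4M^2$. The change of variables $(\xi,\xi_1)\mapsto(\xi+\xi_1,\xi^3-\xi_1^2)$ and Plancherel's theorem show that the product of the corresponding free waves has $L^2$ norm $O(M^{-1})$ for unit data. By superposition, for the part $u_{j,L_j}^M$ of modulation $L_j$,
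\[
\|u^M_{j,L_j}\,e^{-t\p_x^3}\phi\|_{L^2}\lesssim M^{-1}L_j^{1/2}\|u^M_{j,L_j}\|_{L^2}\|\phi\|_{L^2}.
\]
Use this for the factor of smaller modulation, and put the other factor in $L^2$. Summing, $H=\varphi_Tu_1^M\overline{u_2^M}$ satisfies \eqref{hyp} with
\[
\Lambda\lesssim M^{-1}\|\varphi_Tu_1^M\|_{X^{0,1/3}}\|u_2^M\|_{X^{0,1/3}}\lesssim T^\theta M^{-1-4s}\|u_1^M\|_{X^{s,b}}\|u_2^M\|_{X^{s,b}} .
\]
Also $H\in L^2$, by \eqref{Str}. Lemma \ref{lem:res} and Cauchy--Schwarz in $M$ bound this part of $z$ in $V^{4s}$, with the factor $T^\theta$. As $k,k_1\le4s$, this gives both assertions for $G_1$.

\emph{The term $G_2$.} By \eqref{G2} and $-2s\le\frac38$,
\[
|\xi|M^{4s}(N_1N_2)^{-s}\lesssim|\xi|(N/M^2)^{3/8}\lesssim(|\xi|N)^{3/8}\lesssim L^{3/8}.
\]
Lemma \ref{lem:block}(c) gives $J\lesssim L^{-1/8+3\epsilon}$ for the $\wt X^{4s,-b}$ norm of $\p_xG_2$. So $\p_xG_2$ is bounded in $\wt X^{4s,-b_0}$. Lemmas \ref{lem:cutoff}(a) and \ref{lem:free} give both assertions for $G_2$.

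\emph{The term $G_3$.} Here \eqref{nonres} applies. We have $M^{1+k_1}(N_1N_2)^{-s}\lesssim M^{7/4}$. For $s\ge0$ this follows from $N_1N_2\gtrsim M$, and for $s<0$ from $N_1N_2\lesssim M^4$ and $k_1=4s$. Thus $J\lesssim M^{5/4}L^{-1/2+3\epsilon}\lesssim L^{-1/12+3\epsilon}$. So $\p_xG_3$ is bounded in $\wt X^{k_1,-b_0}$, and the first assertion follows.

It remains to bound $[z]$ for $G_3$ in Case II. Let $H_M=R_{\le2^{-7}M^3}G_{3,M}$.

Consider first $G_{3,M}-H_M$. There $|\tau|\ge2^{-7}M^3$, while $|\xi_1^2-\xi_2^2|\le2^{-12}M^3$. Hence $\max(L_1,L_2)\sim L$, and $I\lesssim M^{-1}\Xi$. We estimate the $\wt X^{k,-b}$ norm of the derivative. If $N_1,N_2\gtrsim M$, then \eqref{poly} gives
\[
J\lesssim M^{k-2s}L^{-1/2+3\epsilon}\lesssim L^{-1/18+3\epsilon}.
\]
Otherwise $|\xi_1|,|\xi_2|\le4M$. The factor with the larger $|\tau_j|$ then has $|\tau_j|\ge2^{-8}M^3$, so it lies in $\Omega_A'$, and $L_j\sim L$. Using its $X^{s,3/4}$ norm,
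\[
J\lesssim M^{k-s}L^{-3/4+2\epsilon}\lesssim L^{-1/12+2\epsilon}.
\]
So $\p_x\sum_M(G_{3,M}-H_M)$ is bounded in $\wt X^{k,-b_0}$. Its contribution to $[z]$ is $O(T^\theta)$, as before.

Finally consider $H_M$. The product $(R_{\le2^{-7}M^3}\varphi_T)H_M$ has Fourier support in $|\tau|\le\frac14|\xi|^3$. It is annihilated by $P_{\Omega_A}$ and by $\Pi$, so it does not contribute to $[z]$. The remaining part $\varphi^M=\varphi_T-R_{\le2^{-7}M^3}\varphi_T$ of the cutoff satisfies
\[
\|\varphi^M\|_{L^1}\lesssim\min(T,M^{-3})\le T^{\delta_2}M^{-3+3\delta_2}.
\]
Apply Lemma \ref{lem:res} at scale $M/4$, with $\chi=1$ on $2\le|\xi|\le8$ and $\Lambda=\|\varphi^MH_M\|_{L^1_tL^2_x}$. We obtain
\[
\big[K_A\p_x(\varphi_TH_M)\big]\lesssim T^{\delta_2}M^{k-2+3\delta_2}\|G_{3,M}\|_{L^\infty_tL^2_x}.
\]
These pieces have $|\xi|\sim M$, and $|\tau|\sim M^3$ after $\Pi$ is applied, so they add in $\ell^2_M$. Lemma \ref{lem:product}, with the exponents of \eqref{Eprod}, bounds the $\ell^2_M$ norm of the right side by $T^{\delta_2}\|u_1\|_{\cE^s}\|u_2\|_{\cE^s}$. This completes the proof.

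\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:product}]
By Bernstein's inequality, each term of the inner sum is at most
\[
C\min(N,N_1,N_2)^{1/2}N_1^{-r_1}N_2^{-r_2}\,e_{N_1}e'_{N_2},
\]
where the $\ell^2$ norms of $e,e'$ are the norms of $z_1,z_2$. For $N_1\lesssim N_2\sim N$, use $\sum_{N_1\lesssim N}N_1^{1/2-r_1}N^{r-r_2}\lesssim1$. The case $N_2\lesssim N_1\sim N$ is symmetric. For $N\ll N_1\sim N_2$, use $N^{r+1/2}\sum_{N_1\ge N}N_1^{-r_1-r_2}\lesssim N^{r+1/2-r_1-r_2}$, which is summable in $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cutoff}]
Each cutoff has the form $\varphi(t/T)$, with $\varphi$ in a bounded subset of $C_c^\infty(\R)$. Part (a) is \cite[Lemma 2.11]{Tao}.

(b) Fix $\xi$, and put $\lambda=1/T$, $\omega(L)=w(\xi,L)$ and $h(\sigma)=\wh z(\xi,\sigma+\xi^3)$. The cutoff acts by convolution with $T\wh\varphi(T\sigma)$, and
\[
\omega(\lambda+|\sigma|)\lesssim\lb T(\sigma-\sigma')\rb\,\omega(\lambda+|\sigma'|).
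\]
For the part of $h$ in $|\sigma'|\ge\lambda$, use $L^1*L^2\subset L^2$. For the rest, $L^2*L^1\subset L^2$ gives the bound $\lambda^{-1/2}\omega(\lambda)\|h\|_{L^1(|\sigma'|<\lambda)}$. In that range $\omega(\lambda)\lesssim(\lambda/\lb\sigma'\rb)^{1/2+\epsilon}\omega(1+|\sigma'|)$. Cauchy--Schwarz then gives $C\lambda^\epsilon\|\omega(1+|\sigma'|)h\|_{L^2}$.

(c) Let $h\in H^r(\R)$, and let $p_h$ be its Taylor polynomial as in Section \ref{sec:notion}. We claim that $\|\varphi\cdot(h-p_h)\|_{H^r}\lesssim\|h\|_{\dot H^r}$. This is clear for the frequencies $|\tau|\ge1$ of $h$. For the frequencies $|\tau|\le1$, every derivative of order $>r-\frac12$ is bounded by $C\|h\|_{\dot H^r}$, and Taylor's formula applies.

Rescaling shows that $Ah=\varphi_T(h-p_h)$ maps $H^r$ to $H^{r-\delta}$ with norm $O(T^\delta)$. The same operator satisfies this bound with $r$ replaced by $r\pm\kappa$, for small $\kappa>0$, because $r\notin\N+\frac12$. Hence
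\[
\|R_NAR_M\|_{L^2\to L^2}\lesssim T^\delta M^rN^{\delta-r}\min(M/N,N/M)^\kappa .
\]
Apply this for each fixed $x$, take the supremum, and use Schur's test. For flat $z$ we have $Az=\varphi_Tz$. If $T=1$, run the same argument with $Ah=\varphi_1h$.
\end{proof}

\end{document}
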